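\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\cc{{\mathbb C}}
\def\rr{{\mathbb R}}
\def\zz{{\mathbb Z}}
\def\ff{{\mathbb F}}
\def\cp{{\mathbb{CP}}}
\def\pr{\mathsf{pr}}
\def\FF{\boldsymbol{F}}
\def\bs{\setminus}
\def\leq{\leqslant}
\def\geq{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\begin{document}

\title[Short regular homotopies]{Short regular homotopies of Hurwitz curves
and singular symplectic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that two cuspidal Hurwitz curves in $\FF_N$ of the same combinatorial
type, with $\kappa$ cusps and no negative nodes, become isotopic once $\kappa$
pairs of nodes have been created on each. For symplectic curves of degree $d$
in $\cp^2$ with arbitrary singularities, reducible or not, the combinatorial
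type is a complete invariant of regular homotopy, and $\delta\leq\binom d2$
creations suffice, where $\delta$ is the total delta invariant of the
non-nodal singularities. The bounds $\kappa$, $\delta$ and $\binom d2$ are
optimal up to constant factors.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper concerns Hurwitz curves in the Hirzebruch surfaces $\FF_N$ and
singular symplectic curves in the projective plane. A regular homotopy of such
curves is made of isotopies and of creations and cancellations of pairs of
nodes of opposite signs (see Section \ref{sec2}). We call the number of
creations its \emph{length}. A regular homotopy preserves the
\emph{combinatorial type} of a curve: the degrees and genera of the
components, the topological types of the singular points other than nodes, and
the distribution of their branches among the components. In particular it
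preserves
\[
\delta=\sum_{p\ \text{not a node}}\delta_p ,
\]
where $\delta_p$ is the delta invariant of the singular point $p$. For a
cuspidal curve, $\delta$ is the number of cusps.

Moishezon \cite{Moi} found infinitely many pairwise non-isotopic irreducible
cuspidal Hurwitz curves of a single combinatorial type. Auroux, Kulikov and
Shevchishin \cite{AKS} proved that irreducible Hurwitz curves with
$A$-singularities and of the same type are nevertheless regular homotopic, and
deduced the same for irreducible cuspidal pseudoholomorphic curves in $\cp^2$.
The length of their homotopy depends on the braids which conjugate one
monodromy into the other, and their proof does not bound it in terms of the
type. Recently Li, Li and Sun \cite{LLS} solved the isotopy problem for curves
with positive nodes only, so that for such curves no creation is needed.

We prove that each singular point costs at most its delta invariant.

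\begin{thm}\label{A}
Let $H_0,H_1\subset\FF_N$ be Hurwitz curves of degree $m$ with
$A$-singularities, possibly reducible, of the same combinatorial type, and with
at most $\nu$ negative nodes each. Then they become $H$-isotopic after at most
\[
\delta+\binom m2\nu
\]
creations on each of them. In particular, curves of the same type with
$\kappa$ cusps, positive nodes and no other singularities are joined by a
regular homotopy of length at most $\kappa$.

If $H_0$ and $H_1$ are symplectic for a K\"ahler form, they are joined by a
symplectic regular homotopy whose length obeys the same bound.
\end{thm}

The common curve depends only on the type and on $\nu$. For example, all of
Moishezon's curves of degree $54$ come from one curve by $378$ cancellations.

For Hurwitz curves some restriction on the singularities is necessary: even
the existence of a regular homotopy fails for $E_6$ (Section \ref{E6}). For
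symplectic curves in the plane no restriction is needed.

\begin{thm}\label{B}
Two symplectic curves of degree $d$ in $\cp^2$ with arbitrary complex
singularities, possibly reducible, are symplectically regular homotopic if and
only if they have the same combinatorial type. In that case they become
symplectically isotopic after $\delta\leq\binom d2$ creations on each of them.
\end{thm}

This applies to every Zariski pair of algebraic curves and, with a $C^1$-smooth
homotopy, to all reduced pseudoholomorphic curves. The existence of some
regular homotopy is in the spirit of Gromov's $h$-principle for symplectic
immersions \cite{Gr}, but that method does not count double points.

\begin{thm}\label{C}
There are pairs of curves of the same combinatorial type, of each of the
following kinds, between which every regular homotopy has at least the stated
length:
\begin{itemize}
\item[(i)] cuspidal algebraic plane curves with $6k$ cusps, $k\geq1$: length $k$;
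\item[(ii)] arrangements of $d$ complex lines, $d$ large: length $cd^2$, where
$c>0$ is an absolute constant;
\item[(iii)] irreducible symplectic plane curves of degree $3k$, $k$ even:
length $k-2$;
\item[(iv)] irreducible cuspidal Hurwitz curves of degree $2k$ in $\FF_2$,
$k\geq2$, with equally many negative nodes: length $k-1$.
\end{itemize}
\end{thm}

Thus the bounds $\kappa$ and $\delta$ are sharp up to a factor of $6$, and the
greatest length needed for plane curves of degree $d$ has order exactly $d^2$.
The examples in (i) and (ii) are reducible. For irreducible plane curves we
only place this order between $d$ and $d^2$, and for irreducible cuspidal
curves without negative nodes we do not know whether the length needed is
unbounded. We make no claim of optimality for the coefficient of $\nu$.

The idea of the upper bounds is the following. After $\delta_p$ creations near
$p$, the point $p$ and the new negative nodes can be enclosed in a small region
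from outside which they look like a smooth piece of curve. What remains has
only positive nodes, and is governed by two theorems of the preprint
\cite{LLS}, quoted below as Theorems \ref{LLS1} and \ref{LLS2}. One then has to
show that the position of the enclosed regions carries no information. The
lower bounds do not use \cite{LLS}.

The paper is organized as follows. In Section \ref{sec1} we prove a relative
form of the isotopy theorem for nodal curves. Section \ref{sec2} contains the
definitions and a way of deforming a symplectic curve near a singular point.
Section \ref{sec3} treats braid factorizations with weighted factors. Theorems
\ref{A} and \ref{B} are proved in Section \ref{sec4}, and the examples are
constructed in Section \ref{sec5}.

\section{Symplectic isotopy of nodal curves}\label{sec1}

Let $\omega$ be a positive multiple of the Fubini--Study form. A \emph{nodal
curve} is the image of a symplectic immersion of a closed surface in $\cp^2$
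whose only multiple points are positive transverse double points.

\begin{thm}[{\cite[Theorem 7.1]{LLS}}]\label{LLS1}
Every nodal curve is isotopic through nodal curves to an algebraic one. Every
bijection between the components of two nodal curves which preserves degrees
and genera is induced by such an isotopy.
\end{thm}

In \cite{LLS} the number of self-intersections of a component is used in place
of its genus, which is equivalent by adjunction. An isotopy of nodal curves
extends to a smooth ambient isotopy. By the theorem of Deligne and Fulton
\cite{De,Fu}, the fundamental group of the complement of a nodal curve is
therefore abelian, and it is generated by the meridians of the components.

Let $(x,y)$, $y=u+iv$, be coordinates on $\cc^2$, and let $\omega_0$ be the
standard form. Given real numbers $-1<c_1<\dots<c_r<1$, put
\[
\Pi=\bigcup_{i=1}^r\{y=c_i\},\qquad I=\{0\}\times[-1,1],\qquad z_i=(0,c_i).
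\]

\begin{df}
A \emph{site} on a nodal curve $C$ is a symplectic embedding $\phi$ of a
neighborhood $V$ of $I$ into $\cp^2$ such that $\phi^{-1}(C)=\Pi\cap V$.
\end{df}

\begin{lem}\label{sites}
Let $C_t$, $t\in[0,1]$, be an isotopy of nodal curves. Let $\{\phi_0^p\}$ and
$\{\phi_1^p\}$ be finite collections of disjoint sites on $C_0$ and $C_1$,
where $\Pi$ may depend on the index $p$. Assume that $\phi^p_0(z_i)$ and
$\phi^p_1(z_i)$ lie on corresponding components for all $p$ and $i$. Then,
after shrinking the domains, the two collections are joined by a smooth family
$\{\phi^p_t\}$ of collections of disjoint sites on $C_t$.
\end{lem}

\proof
{\bf Step 1.} We first join the differentials along $I$, for one index $p$ at a
time. A \emph{frame} is a symplectic linear isomorphism $F$ from $\cc^2$ to a
tangent space of $\cp^2$. For a nodal curve $C$, let $P$ be the bundle of
frames over $\cp^2\bs C$. Let $Q_i$ be the space of frames, based at non-nodal
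points of the component assigned to $z_i$, for which $F(\cc\times0)$ is tangent
to $C$. It is a bundle with fiber $SL_2(\rr)\times SL_2(\rr)$ over a connected
surface, hence connected. Moving the base point slightly in the direction
$\pm F(\partial_u)$ defines maps $q_\pm:Q_i\to P$.

The map $q_-$ is surjective on fundamental groups. To see this, use the exact
sequence
\[
\pi_1(Sp_4(\rr))\to\pi_1(P)\to\pi_1(\cp^2\bs C)\to1 .
\]
Rotation of the coordinate $x$ gives a generator of $\pi_1(Sp_4(\rr))$.
Rotation of $y$ gives a meridian of the component itself. This component meets
every other one, and a loop around such an intersection gives a meridian of the
other component. These meridians generate the abelian group
$\pi_1(\cp^2\bs C)$.

A site determines a \emph{chain}: frames $F_i\in Q_i$ together with paths in
$P$ from $q_+(F_i)$ to $q_-(F_{i+1})$, $1\leq i<r$. Any two chains on $C$ are
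homotopic. Indeed, first make their frames $F_i$ agree. Then, for
$i=1,\dots,r-1$ in turn, correct the homotopy class of the $i$-th path by
moving $F_{i+1}$ around a loop in $Q_{i+1}$. This leaves the earlier paths
unchanged.

As $t$ varies, the spaces $P$ and $Q_i$ of the curves $C_t$ form fiber bundles
over $[0,1]$. So the chains of $\phi_0$ and $\phi_1$ are joined by a family of
chains on $C_t$. Adding the short segments which cross $C_t$, and the two free
end segments, we obtain paths $\gamma_t:I\to\cp^2$ and fields of frames $F_t$
along them. They are given by $\phi_t$ and $d\phi_t$ for $t=0,1$. The path
$\gamma_t$ meets $C_t$ only at the points $z_i$, where $F_t\in Q_i$ and
$\gamma_t'=F_t(\partial_u)$.

\smallskip
{\bf Step 2.} By general position we may assume that, for each $t$, the paths
$\gamma_t^p$ are embedded and pairwise disjoint. The vectors $\gamma_t'$ and
$F_t(\partial_u)$ are nowhere vanishing sections of a bundle of rank $4$ over
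the square $[0,1]\times I$. They agree for $t=0,1$ and at the points $z_i$.
Since $S^3$ is $2$-connected, they are homotopic relative to this set. Lifting
the homotopy to frames, we obtain $\gamma_t'=F_t(\partial_u)$ everywhere.

\smallskip
{\bf Step 3.} The tubular neighborhood theorem now gives smooth embeddings
$\psi_t$ of a neighborhood of $I$ with $\psi_t^{-1}(C_t)=\Pi$, with
$d\psi_t=F_t$ along $I$, and with $\psi_t=\phi_t$ for $t=0,1$. The form
$\eta_t=\psi_t^*\omega-\omega_0$ vanishes along $I$. The radial homotopy in
$(x,v)$ gives a primitive $\beta_t$ which vanishes to second order along $I$.
Near $I$ the forms $\omega_0+s\eta_t$, $s\in[0,1]$, are symplectic, and so are
their restrictions to $\Pi$.

For small $x$ there is a unique real linear function $\ell_{i,x}$ on $\cc$,
depending on $s$ and $t$, such that $\beta_t=\ell_{i,x}(dy)$ on the
$(\omega_0+s\eta_t)$-orthogonal plane to $\Pi$ at $(x,c_i)$. We have
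$\ell_{i,x}=O(|x|^2)$. Put $g=\sum_i\chi_i(u)\,\ell_{i,x}(y-c_i)$, where the
$\chi_i$ are cut-off functions with disjoint supports, equal to $1$ near $c_i$.
The Moser vector field associated with the primitive $\beta_t-dg$ vanishes on
$I$, is tangent to $\Pi$, and is zero for $t=0,1$. The composition of $\psi_t$
with its time-one flow is the required site.
\qed

\section{Curves and regular homotopies}\label{sec2}

Let $\pr:\FF_N\to\cp^1$ be the ruling and $E_N$ the section of square $-N$. We
use the following class of curves from \cite{AKS}.

\begin{df}
A \emph{Hurwitz curve with $A$-singularities} is the image of a smooth map of a
closed oriented surface to $\FF_N\bs E_N$ which, away from finitely many
points, is an embedding positively transverse to the fibers. Near each
exceptional point, either the curve is $y^2=x^{n+1}$, $n\geq0$, in analytic
coordinates with $\pr=x$ (type $A_n$), or it has a negative node whose branches
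are positively transverse to the fibers. The degree of the curve is its degree
over $\cp^1$.
\end{df}

We take the exceptional points to lie in distinct fibers, as a small
perturbation allows. Points of type $A_0$ are smooth and are not counted among
the singular points. An \emph{$H$-isotopy} is a fiber-preserving isotopy of
$(\FF_N,E_N)$ which moves the curve through Hurwitz curves.

\begin{df}
A \emph{symplectic curve} in $\cp^2$ is the image of a smooth map $f$ of a
closed oriented surface which is a symplectic embedding away from finitely many
points. Each singular point either is a positive node, or has a chart to
$\cc^2$, with complex structure tamed by $\omega$, in which $f$ is the
normalization of a reduced complex curve germ. An \emph{isotopy} is a smooth
family of such maps and charts in which the singular points stay distinct and
keep their topological types.
\end{df}

This class contains the reduced algebraic curves and the curves studied in
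\cite{GS}. The degree and genus of a component always refer to the
corresponding component of the source surface.

A \emph{creation} of a pair of nodes is a deformation given in suitable smooth
coordinates by the two graphs
\[
y=\pm\bigl((\operatorname{Re}x)^2-t+i\operatorname{Im}x\bigr)
\]
as $t$ increases through $0$. For Hurwitz curves we require $\pr=x$. A
\emph{cancellation} is the reverse deformation. A \emph{regular homotopy} is a
finite sequence of isotopies, creations and cancellations, negative nodes being
allowed on the way. It is \emph{symplectic} if all its surfaces are.

\smallskip
Near a singular point we shall describe a curve by its links. Let $\alpha$ be
the standard contact form on $S^3$, so that $\omega_0=d(e^{2\tau}\alpha)$ in
the polar coordinates $(\tau,z)\mapsto e^\tau z$. A \emph{movie} is a smooth
family $k_\tau$, $\tau\leq0$, of immersions of a union of circles in $S^3$ with
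$\alpha(\partial_\theta k_\tau)>0$. A \emph{clock} is a smooth function $h$ on
$(-\infty,0]$ with $h'\geq1$, such that $h(\tau)=\tau$ near $0$ and $h'=1$ near
$-\infty$. The \emph{trace} of $k$ with clock $h$ is the surface
$(\tau,\theta)\mapsto e^{h(\tau)}k_\tau(\theta)$ in the closed unit ball $B$.
The \emph{natural trace} is the one with $h(\tau)=\tau$. The next lemma is a
parametric form of \cite[\S2.2]{EG}.

\begin{lem}\label{stretch}
The clocks for which the trace of a given movie is symplectic form a convex
set. Let $k^s$, $s\in[0,1]$, be a smooth family of movies, independent of $s$
near $\tau=0$. Assume that the natural trace of $k^0$ is symplectic, and that
for some $T$ the natural traces of all $k^s$ are symplectic where $\tau\leq-T$.
Then some clock makes the traces of all $k^s$ symplectic.
\end{lem}

\proof The pull-back of $\omega_0$ to the trace is
\[
e^{2h}\bigl(2h'\alpha(\partial_\theta k)+
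d\alpha(\partial_\tau k,\partial_\theta k)\bigr)\,d\tau\wedge d\theta .
\]
The bracket is an increasing affine function of $h'$. This gives convexity, and
shows that it suffices to take $h'$ large on a compact interval.
\qed

\smallskip
Such a family of movies therefore yields a symplectic deformation of the
natural trace of $k^0$, fixed near $\partial B$: first change the clock
linearly, and then vary $s$. Near the origin a change of clock is only a
dilation.

In Darboux coordinates centered at a singular point, every branch of a
symplectic curve has the form $A(t^n)+O(|t|^{n+1})$, with the corresponding
estimate for the derivative. Here $A:\cc\to\cc^2$ is real linear and
$A^*\omega_0>0$. So small spheres meet the branch transversely, in curves on
which $\alpha$ is positive. After a small ball is rescaled to $B$, the
punctured curve is thus the natural trace of a movie of embedded links. The
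ball can be chosen uniformly in a compact family of germs of constant
topological type.

\section{Weighted factorizations}\label{sec3}

\subsection{Words in the braid group}
Let $a_1,\dots,a_{m-1}$ be the standard generators of $Br_m$, and let
$\Delta^2=\Delta_m^2$ be the full twist. A \emph{half-twist} is a conjugate of
$a_1$, and its \emph{ends} are the two strands it exchanges. We write words in
elements of $Br_m$ as $x_1\cdot\ldots\cdot x_n$, and $s^{\cdot k}$ is the word
$s$ repeated $k$ times. The word $\bar s$ is obtained from $s$ by reversing the
order and inverting the letters. The relation $\sim$ is generated by the
Hurwitz moves $x\cdot y\mapsto xyx^{-1}\cdot x$.

A Hurwitz curve of degree $m$ in $\FF_N$ has a braid monodromy word with
product $\Delta^{2N}$, defined up to $\sim$ and simultaneous conjugation. An
$A_n$ point contributes a letter $h^{n+1}$ and a negative node a letter
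$h^{-2}$, where $h$ is a half-twist. The components of the curve correspond to
the \emph{orbits} of the word, that is, to the orbits on the strands of the
group generated by its letters. Curves with equivalent words are $H$-isotopic,
and any insertion of $h^{\pm2}\cdot h^{\mp2}$ into the word is realized by one
creation. For these facts see \cite{KT}, \cite{KK} and
\cite[\S\S2, 3.4]{AKS}.

Put $z_{k,l}=(a_{l-1}\cdots a_{k+1})a_k(a_{l-1}\cdots a_{k+1})^{-1}$ for $k<l$.
The elements $z_{k,l}^2$ generate the pure braid group. Two of the $z_{k,l}$
with a common index satisfy the braid relation $xyx=yxy$. The word
\[
\Theta=\prod_{l=m}^{2}\ \prod_{k=1}^{l-1}z_{k,l}^2 ,
\]
in which $l$ decreases from left to right, has $\binom m2$ letters and product
$\Delta^2$. Every simultaneous conjugate of $\Theta$ is equivalent to $\Theta$
\cite[Proposition 1.2]{KK}.

\begin{lem}\label{central}
Let $e$ be a word with central product and $s$ any word. Then
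$e\cdot s\sim s\cdot e$. Moreover $e\cdot s\sim(g^{-1}eg)\cdot s$ for every $g$
in the group generated by the letters of $s$.
\end{lem}

\proof A letter $x$ can be moved across $e$ at the cost of conjugating $x$ by
the product of $e$, which changes nothing. It can also be moved across at the
cost of conjugating $e$ by $x$. The first move proves the first claim, and the
two together prove the second.
\qed

\subsection{Nodal words}
A word is \emph{nodal} if its letters are half-twists and squares of
half-twists.

\begin{thm}[{\cite[Theorem 18.1; see also \S\S1.3, 1.4]{LLS}}]\label{LLS2}
Let $M\geq1$. Two nodal words with product $\Delta^{2M}$ are equivalent if they
have the same orbits and, for each orbit, the same number of squares with both
ends in it.
\end{thm}

A \emph{weighted word} is a nodal word in which every half-twist letter carries
an integer $k\geq0$. Under a Hurwitz move a letter keeps its weight, whether or
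not it is conjugated.

\begin{prop}\label{weights}
Let $M\geq1$. Two weighted words with product $\Delta^{2M}$ are equivalent if
they have the same orbits and the same multiset of weights on each orbit. The
letters of such a word generate the group of all braids which preserve each
orbit.
\end{prop}

\proof Let $A$ be an orbit. Let $n_A$ and $n_A'$ be the numbers of half-twists
and of squares with both ends in $A$. Forgetting the other strands and counting
exponents, we find
\[
n_A+2n'_A=M|A|(|A|-1).
\]
So $n_A$ is even, is at most $2M\binom{|A|}2$, and determines $n_A'$. The
Riemann--Hurwitz formula gives $n_A\geq2(|A|-1)$.

For each $A$, list the letters $z_{k,l}^2$ of $\Theta^{\cdot M}$ with
$k,l\in A$ in their order of appearance. Replace each of the first $n_A/2$ of
them by $z_{k,l}\cdot z_{k,l}$, and call the resulting word $w_*$. The first
$|A|-1$ letters of the list join $\max A$ to all the other elements of $A$.
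Hence $w_*$ has the given orbits. By Theorem \ref{LLS2}, both words are
equivalent to $w_*$ with some distribution of the weights.

The group generated by the letters is unchanged by Hurwitz moves. For $w_*$ it
contains every $z_{k,l}^2$ and maps onto the product of the symmetric groups of
the orbits. This proves the last assertion.

It remains to permute the weights within an orbit $A$. Bring the half-twists of
$A$ to the front of $w_*$, unchanged and in order, conjugating only the other
letters. Consecutive letters in our list have a common index, including at the
passage from one copy of $\Theta$ to the next. So any two consecutive
half-twists $x,y$ satisfy $xyx=yxy$. As in \cite[\S4.1]{AKS}, where this is
done for transpositions, apply three Hurwitz moves:
\[
x\cdot y\ \mapsto\ xyx^{-1}\cdot x\ \mapsto\ y\cdot xyx^{-1}\ \mapsto\ x\cdot y .
\]
The letters are restored and their weights are exchanged. These exchanges
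generate all permutations of the weights. Finally, move the half-twists back to
their places.
\qed

\section{Regular homotopy}\label{sec4}

\subsection{Proof of Theorem \ref{A}}
If $m=1$ or $N+\nu=0$, both monodromy words are empty and the curves are
$H$-isotopic. Assume therefore that $m\geq2$ and $M=N+\nu\geq1$. Choose the
words $s_0,s_1$ of $H_0,H_1$ so that corresponding components have the same
orbits. For a half-twist $h$ put
\[
O_k(h)=h^{2k+1}\cdot(h^{-2})^{\cdot k},\qquad
R_k(h)=h^{2k}\cdot(h^{-2})^{\cdot k}.
\]
These blocks have products $h$ and $1$. We modify the original letters of $s_j$
as follows.

\begin{enumerate}
\item Replace $h^{2k+1}$, $k\geq0$, by $O_k(h)\cdot(h^2)^{\cdot k}$. This takes
$k$ creations, and $k$ is the delta invariant of $A_{2k}$.
\item Replace $h^{2k}$, $k\geq2$, by $R_k(h)\cdot(h^2)^{\cdot k}$. This takes
$k$ creations, and $k$ is the delta invariant of $A_{2k-1}$.
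\item For a letter $h^{-2}$, use the conjugation invariance of $\Theta$ to
write $\Theta\sim h^2\cdot t$, where $t$ consists of $\binom m2-1$ squares.
Replace $h^{-2}$ by $t\cdot\bar t\cdot h^{-2}\sim t\cdot\bar\Theta$. If $H_j$
has $\nu_j<\nu$ negative nodes, also insert $\nu-\nu_j$ copies of
$\Theta\cdot\bar\Theta$.
\end{enumerate}
In all we have made $\delta+\binom m2\nu-\nu_j$ creations. By Lemma
\ref{central} the new word is equivalent to
\begin{equation}\label{form}
\bar\Theta^{\cdot\nu}\cdot\prod_p R_{k_p}(h_{j,p})\cdot\widetilde w_j .
\end{equation}
Here $p$ runs over the points of type $A_{2k_p-1}$, $k_p\geq2$, in matching
order for $j=0,1$. The word $\widetilde w_j$ comes from a weighted word $w_j$
by substituting $O_k(h)$ for each half-twist $h$ of weight $k$. The product of
$w_j$ is $\Delta^{2M}$, and its orbits are those of $s_j$.

A component of degree $m'$ and genus $g$ contributes $2g+2m'-2$ half-twists to
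$w_j$, one for each ramification point of its normalization over $\cp^1$. Those
of weight $k\geq1$ correspond to its $A_{2k}$ points. Thus Proposition
\ref{weights} gives $w_0\sim w_1$ as weighted words. The block $O_k(h)$ has
product $h$, and its conjugate by $g$ is $O_k(ghg^{-1})$. So each weighted move
lifts to a sequence of Hurwitz moves, and
$\widetilde w_0\sim\widetilde w_1$.

The ends of $h_{0,p}$ and of $h_{1,p}$ lie in the same pair of orbits. Since
half-twists with the same ends are conjugate by a pure braid
\cite[\S3.3]{AKS}, $h_{0,p}$ and $h_{1,p}$ are conjugate by a braid which
preserves each orbit. By Proposition \ref{weights} this braid lies in the group
generated by the letters of $\widetilde w_0$. Lemma \ref{central} now lets us
replace $h_{0,p}$ by $h_{1,p}$, one block at a time. Hence the two words
\eqref{form} are equivalent, and the corresponding curves are $H$-isotopic.

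Let $H_t$ be the resulting regular homotopy, and let $\omega$ be a K\"ahler
form which is positive on $H_0$ and $H_1$. Let $\omega'$ be its pull-back under
multiplication by a small $\lambda>0$ in the line bundle $\FF_N\bs E_N$. The
form $\omega'$ is K\"ahler, so it is positive on $H_t$ near the $A_n$ points
with $n\neq1$, where $H_t$ is complex. Elsewhere $H_t$ is positively transverse
to the fibers. As $\lambda\to0$, the form $\omega'$ converges on compact
subsets of $\FF_N\bs E_N$ to the pull-back of an area form on $\cp^1$. So for
small $\lambda$ all $H_t$ are $\omega'$-symplectic.

The cohomologous K\"ahler forms $\omega_s=(1-s)\omega+s\omega'$ are positive on
$H_0$ and $H_1$. Moser's theorem gives an isotopy $\psi_s$ with
$\psi_s^*\omega=\omega_s$. The families $\psi_s(H_0)$, $\psi_1(H_t)$ and
$\psi_{1-s}(H_1)$ together form an $\omega$-symplectic regular homotopy of the
same length.
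\qed

\subsection{Enclosing a singular point}
We now construct the geometric counterpart of the blocks $O_k$ and $R_k$ for an
arbitrary germ.

\begin{lem}\label{unknot}
Let $G\subset(\cc^2,0)$ be a reduced complex germ with $r$ branches and delta
invariant $\delta_G$. There is a path of positively transverse immersions from
the link $\Pi\cap S^3$ to the link of $G$ which consists of embeddings except
for $\delta_G$ crossing changes. Each crossing change gives a positive node of
the trace.
\end{lem}

\proof After a unitary change of coordinates the branches are
$(t^{n_i},y_i(t))$ with $\operatorname{ord}y_i\geq n_i$. Fix a small $R>0$ and
replace $y_i$ by $y_i+\varepsilon_it+\varepsilon_i'$, with generic and much
smaller coefficients. Over $|x|\leq R$ we obtain $r$ immersed holomorphic
discs, which are embedded and disjoint near $x=0$. By Sard's theorem their
sheets cross transversely, and the number of crossing pairs is $\delta_G$
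\cite[\S10]{Mil}.

Consider the closed braids cut out over the circles $|x|=\rho$ as $\rho$ grows
from a very small value to $R$. After a small perturbation they undergo
$\delta_G$ crossing changes at distinct moments. Place these braids in a thin
tube around $S^3\cap\{y=0\}$, where they are positively transverse. The
coordinates $(\tau,\arg x,y)$ on the cone over this tube give the complex
orientation. So the nodes of the trace have the same sign as those of the
holomorphic discs, which is positive.

The last braid is transversely isotopic to the link of $G$, as one sees by
applying $y\mapsto\lambda y$ to $G$ and letting $\lambda\to0$. The first is the
split union of the closures of $a_1\cdots a_{n_i-1}\in Br_{n_i}$. Positive
Markov destabilizations reduce it to the trivial braid on $r$ strands, whose
closure is $\Pi\cap S^3$. They preserve the transverse isotopy class \cite{OS}.
\qed

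\begin{prop}\label{plug}
Let $p_0\in C_0$ and $p_1\in C_1$ be singular points of symplectic curves, with
a bijection of branches which identifies their topological types. Then there is
a surface $D\subset B$, equal to $\Pi$ near $\partial B$, such that for $j=0,1$
the following holds.

A symplectic regular homotopy supported in a small Darboux ball around $p_j$,
with $\delta_{p_j}$ creations and no cancellations, turns $C_j$ into a curve
$\widetilde C_j$. There is an embedding $\phi_j$ of $B$ in this ball,
symplectic up to a constant factor, with $\phi_j^{-1}(\widetilde C_j)=D$. The
singular point and all the new negative nodes lie in $\phi_j(B)$. The
normalization of $D$ consists of one disc for each branch, and corresponding
branches give the same disc.
\end{prop}

\proof
{\bf Step 1.} We make the two germs equal. In Darboux coordinates the germ of
$C_j$ is $\Psi(G')$, where $G'$ is a complex germ and $\Psi$ is a
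diffeomorphism taking the standard complex structure to a tame one. The maps
$\Psi(sz)/s$ join $\Psi$ to its linear part. Linear maps with this taming
property form a connected set, so we may continue to the identity. Complex
germs of the same topological type are joined, compatibly with the bijection of
branches, by a family of Puiseux parametrizations of constant type
\cite[Chapters 4, 5]{Wall}.

Thus the germ of each $C_j$ is joined to one and the same complex germ $G$ by a
family of constant type. In a small ball, rescaled to $B$, this family is given
by movies $k^s$ of embedded links. Apply Lemma \ref{stretch} to the movies
$k_\tau^{s\chi(\tau)}$, where the cut-off function $\chi$ is $0$ near $0$ and
$1$ for $\tau\leq-1$. We obtain an isotopy of $C_j$ after which its germ is a
dilate of $G$. Passing to smaller balls and rescaling, we may assume that in
$B$ both curves are the natural trace of the same movie $k$. From now on we
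treat them identically.

\smallskip
{\bf Step 2.} Reparametrizing $\tau$ and using Lemma \ref{stretch}, we make the
movie constant, equal to a link $K$, for $-2\leq\tau\leq-1$. For small $|\tau|$
let $\pi_\tau=S^3\cap e^{-\tau}\Pi$, so that the natural trace of $\pi$ lies in
$\Pi$. Reversing the path of Lemma \ref{unknot}, we obtain a smooth path
$\Gamma_\sigma$, $0\leq\sigma\leq1+\varepsilon$, with $\Gamma_0=K$ and
\[
\Gamma_\sigma=\pi_{1-\sigma}\quad\text{for }|\sigma-1|\leq\varepsilon .
\]

Choose a smooth function $b\geq0$ on $[-2,-1]$ which vanishes near the ends and
whose only critical point with $b>0$ is a nondegenerate maximum of height
$1+\varepsilon$. Arrange that $b(\tau)=1-(\tau-\tau_0)$ near some point
$\tau_0$. On $[-2,-1]$ replace the constant movie by $\Gamma_{sb(\tau)}$,
$s\in[0,1]$. Lemma \ref{stretch} makes this a symplectic deformation. Whenever
$s(1+\varepsilon)$ passes the parameter of a crossing change, one pair of nodes
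is created. At all other moments the deformation is an isotopy.

\smallskip
{\bf Step 3.} For $s=1$ the movie equals $\pi_{\tau-\tau_0}$ near $\tau_0$, so
its trace is symplectic there even when $h'=1$. By convexity we can deform the
clock, keeping the trace symplectic, until $h'=1$ near $\tau_0$. The curve then
coincides with $e^{h(\tau_0)}\Pi$ near the sphere of radius $e^{h(\tau_0)}$.
Let $\phi_j$ parametrize the ball bounded by this sphere by a dilation, and let
$D$ be the preimage of the curve. For $\tau>\tau_0$ the movie runs through
$\Gamma$ backwards, so all the new nodes outside this ball are positive.
\qed

\subsection{Proof of Theorem \ref{B}}
A regular homotopy preserves the type. Conversely, let $C_0$ and $C_1$ have the
same type. Apply Proposition \ref{plug} to each pair of corresponding non-nodal
singular points. After $\delta$ creations on each side we have curves
$\widetilde C_j$, disjoint embeddings $\phi_j^p$ of $B$, and surfaces $D^p$
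which do not depend on $j$.

Replace every $\phi_j^p(D^p)$ by $\phi_j^p(\Pi\cap B)$. The result is a nodal
curve $\widehat C_j$ with at least $\delta$ nodes. Since we have replaced discs
by discs inside balls, its components have the same degrees and genera as those
of $C_j$. Theorem \ref{LLS1} gives an isotopy $\widehat C_t$ which respects the
matching of components. It also gives $\delta\leq\binom d2$, because an
algebraic curve of degree $d$ has at most $\binom d2$ nodes.

For $0<\rho\leq1$ consider the linear map
\[
e_\rho(x,\,u+iv)=(\rho x,\ u+i\rho^2v).
\]
It multiplies $\omega_0$ by $\rho^2$, preserves each plane of $\Pi$, and maps
$B$ into itself. The sets $e_\rho(B)$ shrink to the segment $I$ as $\rho\to0$.
In $\widehat C_j$, replace $\phi^p_je_\rho(\Pi\cap B)$ by
$\phi^p_je_\rho(D^p)$. As $\rho$ decreases from $1$, this gives a symplectic
isotopy of $\widetilde C_j$.

Composing each $\phi^p_j$ with a suitable $e_\rho$, we may thus assume that all
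these embeddings scale the symplectic form by the same factor. After rescaling
$\omega$ they are sites. Lemma \ref{sites} joins them by disjoint sites
$\phi_t^p$ on $\widehat C_t$. For small $\rho$ all of these are defined on
$e_\rho(B)$. Inserting $\phi^p_te_\rho(D^p)$ into $\widehat C_t$ completes a
symplectic isotopy from $\widetilde C_0$ to $\widetilde C_1$.
\qed

\smallskip
A reduced curve which is holomorphic for a tame almost complex structure is,
near each singular point, a complex curve in a $C^1$ chart whose differential
at that point is complex linear \cite{MW}. Interpolate between this chart and
its linear part in a small ball, and smooth the curve away from the point. This
is a $C^1$-small isotopy to a symplectic curve in our sense. Hence Theorem
\ref{B} holds for pseudoholomorphic curves, with a $C^1$-smooth homotopy.

\section{Examples}\label{sec5}

In this section we prove Theorem \ref{C}. The arguments for (i)--(iii) are
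topological and apply also to regular homotopies which are not symplectic.

\subsection{Cuspidal curves}
Let $C$ be a plane curve of even degree. A \emph{coloring} of $C$ is a
homomorphism $\pi_1(\cp^2\bs C)\to\Sigma_3$ which sends meridians to
transpositions. Regard $\Sigma_3$ as the affine group of $\ff_3$. All colorings
have the same linear part, so they are cocycles and form a vector space over
$\ff_3$. Denote its dimension by $c(C)$. For a similar use of colorings for
knotted spheres see \cite{JKRS}.

\begin{lem}\label{color}
A regular homotopy from $C$ to $C'$ has length at least $c(C)-c(C')$.
\end{lem}

\proof A creation is a finger move, so it adds to the fundamental group one
relation, saying that two meridians commute \cite{Cas}. Transpositions in
$\Sigma_3$ commute only if they are equal, and this is one linear equation on
colorings. Thus a creation lowers $c$ by at most $1$, and a cancellation does
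not lower it.
\qed

\smallskip
There are irreducible sextics $Z_0,Z_1$, each with six cusps and no other
singularities, whose groups are $\zz/2*\zz/3$ and $\zz/6$ \cite{Za,Oka}. We
have $c(Z_0)=2$ and $c(Z_1)=1$. Let $C_j$ be the union of $k$ generic
projective images of $Z_j$. These are cuspidal curves of the same type with
$6k$ cusps. A regular homotopy from $C_0$ to $C_1$ restricts to each of the $k$
components. By Lemma \ref{color}, each component undergoes a creation between
two of its own sheets. This proves (i). Blowing up a generic point gives the
same example for Hurwitz curves in $\FF_1$.

\subsection{Line arrangements}
We pack many copies of one small obstruction into an arrangement, in such a way
that no creation affects two of them. The obstruction is the linking invariant
of the extended MacLane arrangement, due to Artal, Florens and
Guerville-Ball\'e \cite{AFG}. We recall it in the form we need.

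Let $\zeta=e^{2\pi i/3}$, and let $\mathcal A$ consist of the nine lines
\begin{gather*}
X_j:\ x=\zeta^jz,\qquad Y_j:\ y=\zeta^jz\qquad(j=0,1,2),\\
T_0:\ z=0,\qquad T_1:\ x=y,\qquad T_2:\ x=\zeta y .
\end{gather*}
The cycle $Z=\sum X_j-\sum Y_j$ is null-homologous. Take a loop which goes
around the triangle along $T_1$, $T_0$, $T_2$, in this order, and avoids $Z$.
Let $\iota\in\zz/3$ be its linking number with $Z$. The local intersection
numbers of $T_0$ with $Z$ are $\pm3$, and those of $T_1$ and $T_2$ are $0$. So
$\iota$ does not depend on the three arcs chosen. It is defined in the same way
for every labeled arrangement with the same concurrent triples as $\mathcal A$.

Continuation along the loop multiplies a cube root of $(x^3-z^3)/(y^3-z^3)$ by
$\zeta^\iota$. This function equals $1$ on $T_1$ and $T_2$, and equals
$(x/y)^3$ on $T_0$. Along $T_0$ the ratio $x/y$ goes from $1$ to $\zeta$. Hence
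$\iota(\mathcal A)=1$. For the complex conjugate arrangement the same
computation gives $\iota(\overline{\mathcal A})=-1$.

Choose an affine chart, defined over $\mathbb Q$, which contains all the
intersection points of $\mathcal A$. The nine lines become $\ell_i=b_i$, where
the linear forms $\ell_i$ are pairwise non-proportional, and where the $b_i$
and the coefficients of the $\ell_i$ lie in $\zz[\zeta]$. Let $\Lambda$ be the
set of vectors of norm at most $R$ in $\zz[\zeta]^2$. Its cardinality has order
$R^4$, while each set $b_i+\ell_i(\Lambda)$ has $O(R^2)$ elements.

Given a large $d$, take $R^2$ to be a small constant multiple of $d$. Enlarge
the sets $b_i+\ell_i(\Lambda)$ to sets $B_i\subset\cc$ whose sizes are
distinct, exceed $9$, and add up to $d$. Let $\mathcal L$ consist of the $d$
lines $\ell_i=b$, $b\in B_i$. It contains the translates $\mathcal A+w$ for all
$w\in\Lambda$, and $|\Lambda|\geq cd^2$. The arrangements $\mathcal L$ and
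$\overline{\mathcal L}$ have the same type.

Consider any regular homotopy from $\mathcal L$ to $\overline{\mathcal L}$. It
induces a bijection of lines which preserves concurrency. The only points of
multiplicity greater than $9$ are the nine points at infinity, and their
multiplicities are distinct. Therefore $\mathcal A+w$ goes to an arrangement of
the form $\{\bar\ell_i=b_i'\}$ with the same concurrent triples as
$\mathcal A$. When the directions are fixed, concurrency of three lines is a
linear condition on $(b_i')$. So such arrangements form the complement of
finitely many hyperplanes in a complex vector space. This set is connected and
contains $\overline{\mathcal A}$. Hence the homotopy changes the invariant of
$\mathcal A+w$ from $1$ to $-1$.

Suppose that no creation occurs between two different lines of $\mathcal A+w$.
Then no cancellation occurs between them either. The points at which the
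spheres $T_i$ meet the other eight spheres move by an isotopy of the source
surfaces, even if self-intersections appear. So the loop can be carried along
in the complement of the moving cycle $Z$, and its linking number is constant.
This is a contradiction.

Thus every $w\in\Lambda$ requires a creation between two different lines of
$\mathcal A+w$. These two lines determine $w$, because any two of the $\ell_i$
are independent. The length is therefore at least $|\Lambda|$, which proves
(ii).

\subsection{Irreducible curves}
For (iii) we braid parallel members of a pencil, following Fintushel and Stern
\cite{FS}; see \cite{ADK} and \cite{Su} for this construction in the plane.

Blow up the nine base points of a generic pencil of cubics, and call the
resulting surface $Y$. Identify a neighborhood of a smooth fiber $E$ with
$E\times U$, where $U$ is a disc in the base, so that the exceptional curves
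meet it in the discs $\{q_i\}\times U$. Choose an essential annulus
$S^1\times[0,1]\subset E$ away from the points $q_i$.

For $\beta\in Br_k$ form the surface in $E\times U$ which is $S^1\times\beta$
over the annulus and consists of $k$ parallel fibers elsewhere. Contract it
towards $E$ in the factor $U$, and let $C_\beta$ be its image in $\cp^2$. This
image is $C^1$-close to $E$ over the annulus and complex elsewhere, so it is a
symplectic curve. It has degree $3k$, and its singularities are nine ordinary
$k$-fold points. For
\[
\beta_0=a_1^3\cdots a_{k-1}^3,\qquad \beta_1=a_1\cdots a_{k-1}
\]
both curves are irreducible of genus $1$, so they have the same type.

Let $g_1,\dots,g_k$ be standard meridians in a disc $\{q\}\times U$, based at a
point $(q,*)$ with $*\in\partial U$. The complement of the braided surface in
$E\times U$ has group
$\langle g_1,\dots,g_k\rangle\rtimes\pi_1(E\times\{*\})$. One generator of
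$\pi_1(E)$ acts trivially and the other acts by $\beta$.

Let $k$ be even. There are $3^{k-1}$ ways of assigning transpositions in
$\Sigma_3$ to the $g_i$ so that their product is $1$. Each is invariant under
every $a_i^3$. For $\beta_0$ it therefore extends to a homomorphism which is
trivial on $\pi_1(E\times\partial U)$, and then trivially over the rest of $Y$.
Hence $c(C_{\beta_0})\geq k-1$.

The complement in $Y$ of $E\times U$ and of the exceptional curves is homotopy
equivalent to the complement of a smooth cubic in $\cp^2$. Its group is cyclic,
generated by a small loop $\mu$ around $q_1$ in $E\times\{*\}$, and $\mu$
commutes with the $g_i$. By van Kampen's theorem, $\pi_1(\cp^2\bs C_\beta)$ is
generated by $\mu$ and the $g_i$. Every loop in
$(E\bs\{q_1,\dots,q_9\})\times\{*\}$ is a power of $\mu$, so the relations
$g_i=\beta(g_i)$ hold. For $\beta_1$ they make all the $g_i$ equal. The group
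is then abelian, and $c(C_{\beta_1})=1$. Lemma \ref{color} gives (iii).

\smallskip
For (iv), let $Br_{2k}$ act on $\ff_3^{2k}$ by
$a_i:(x_i,x_{i+1})\mapsto(2x_i-x_{i+1},x_i)$. This is the Hurwitz action on
tuples of transpositions in $\Sigma_3$. Let $V(s)$ be the space fixed by all
the letters of a word $s$. Its dimension is an invariant of $H$-isotopy. The
square of a half-twist fixes a hyperplane, so a creation lowers this dimension
by at most $1$, and a cancellation does not lower it. Put
$V=\{(x_1,x_1,\dots,x_k,x_k)\}$.

The three-cuspidal quartic has a surjective coloring \cite{Za}. The
corresponding quadruple of transpositions has product $1$, so a braid takes it
to the form $(x,x,y,y)$ with $x\neq y$. Thus the quartic has a monodromy word
$t$, with product $\Delta_4^2$, whose letters fix all vectors $(x,x,y,y)$.

Doubling the strands defines a homomorphism $Br_k\to Br_{2k}$ whose image
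preserves $V$. It takes $a_1^2$ to $\Delta_4^2a_1^{-2}a_3^{-2}$, and it takes
$\Delta_k^2$ to $\Delta_{2k}^2\prod_i a_{2i-1}^{-2}$. So the double of each
letter of the word $\Theta$ for $Br_k$ is the product of a conjugate of
$t\cdot a_1^{-2}\cdot a_3^{-2}$ by a doubled braid. Concatenate these words and
append the letters $a_{2i-1}^2$. We obtain a word $s$ with product
$\Delta_{2k}^2$ and with $V(s)=V$. It has a single orbit, since the quartic is
irreducible.

For $g=a_2a_4\cdots a_{2k-2}$ the space $V\cap gV$ consists of the constant
vectors. The words $s\cdot s$ and $s\cdot gsg^{-1}$ are realized by irreducible
cuspidal Hurwitz curves in $\FF_2$ \cite[\S3.4]{AKS}, with the same numbers of
singular points of every kind. Their fixed spaces have dimensions $k$ and $1$.
This proves (iv).
\qed

\subsection{Hurwitz curves with $E_6$ singularities}\label{E6}
The general definition of a Hurwitz curve in \cite{KK,AKS} allows arbitrary
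analytic germs at the exceptional points. The germ $y^3=x^4$ has monodromy
$b=(a_1a_2)^4\in Br_3$, which is conjugate to $b'=(a_2a_1)^4$. Since
$b^3=b'^3=\Delta^8$, the words
\[
b^{\cdot6}\qquad\text{and}\qquad b^{\cdot3}\cdot(b')^{\cdot3}
\]
define irreducible Hurwitz curves of degree $3$ in $\FF_8$, with six $E_6$
points and no other exceptional points.

Their normalizations are cyclic triple coverings of $\cp^1$. In the first
covering the six local monodromies are equal. In the second, three of them are
inverse to the other three. A regular homotopy through Hurwitz curves preserves
the topological type of this covering. So the two curves have the same
combinatorial type, but are not regular homotopic as Hurwitz curves.

\end{document}
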